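# A second-moment proof of the central limit theorems for the driver site frequency spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahmed, Foo and Leder proved that the driver site frequency spectrum of a two-type birth–death process satisfies a stable central limit theorem. Their result holds in $\ell^p$ for $p\ge2$ at a large fixed time, and for sufficiently large $p$ when the population first reaches a large size. We give a short proof of both theorems from one variance identity, the classical i.i.d. central limit theorem, and an elementary bound on the size distribution of one clone. No maximal inequality and no moment above the second is used. The proof gives both theorems in the optimal range of $p$, which always contains $p=2$.

## 1. Introduction

### 1.1 The model

The population starts from one type-0 cell. Independently of the other cells, a type-0 cell

- divides into two type-0 cells at rate $a(1-v)$;
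- divides into one type-0 cell and one type-1 cell at rate $av$;
- turns into a type-1 cell at rate $\mu$;
- dies at rate $d$.

Type-1 cells divide at rate $\beta=a+b$, where $b>0$, and die at rate $d$. Put
$$\lambda=a(1-v)-d-\mu,\qquad \lambda_1=\beta-d,\qquad \alpha=\lambda/\lambda_1,$$
$$\nu=av+\mu,\qquad \gamma=\frac{a(1-v)+d+\mu}{\lambda},\qquad \theta=\nu\gamma+\mu .$$
We assume $\lambda>0$, so that $0<\alpha<1$. We also assume $\nu>0$, since otherwise there are no mutations.

Let $Z_0(t)$ and $Z_1(t)$ count the cells of each type. Put $Z=Z_0+Z_1$ and
$$Y=\lim_{t\to\infty} e^{-\lambda t}Z_0(t),\qquad W=\lim_{t\to\infty} e^{-\lambda_1t}Z(t),\qquad \tau_n=\inf\{t:Z(t)\ge n\}.$$
Let $\Omega_\infty$ be the event that type 0 survives forever. Let $\mathcal I_t$ be the complete history up to time $t$, and let $\mathcal I_\infty=\bigvee_t\mathcal I_t$.

The mutation times are $T_1<T_2<\cdots$. The $i$th mutation founds a *clone*, whose size at age $s$ is $\zeta_i(s)$, with $\zeta_i(s)=0$ for $s<0$. The $\zeta_i$ are i.i.d. copies of a birth–death process $\zeta$. They are independent of the $\sigma$-field $\mathcal B$ generated by the entire type-0 history, mutation times included.

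For $j\ge1$ let
$$S_j(t)=\#\{i:\zeta_i(t-T_i)=j\},\qquad P_j(s)=\mathbb P(\zeta(s)=j).$$
We add one more index $*$, meaning "size at least 1". Thus $S_*=\sum_{j\ge1}S_j$ and $P_*=\sum_{j\ge1}P_j$. All vectors are indexed by $\{*,1,2,\dots\}$. The fluctuation vectors at time $t$ and at size $n$ are
$$X_{t,j}=e^{-\lambda t/2}\Big(S_j(t)-\nu Y\int_0^tP_j(t-s)e^{\lambda s}\,ds\Big),\qquad \overline X_n=n^{-\alpha/2}e^{\lambda\tau_n/2}X_{\tau_n}.$$
We set $X_t=0$ for $t<0$.

For $j,k\ge1$ define
$$w_j=\int_0^\infty e^{-\lambda s}P_j(s)\,ds,\qquad 
\sigma_{jk}=\nu w_j\mathbf 1_{j=k}+\nu\theta\int_0^\infty\!\!\int_0^\infty e^{-\lambda(s\vee u)}P_j(s)P_k(u)\,ds\,du. \tag{1}$$
An index $*$ on $w$ or $\sigma$ means summation over that index. Let $G$ be a centred Gaussian sequence with covariance $\sigma$, independent of $\mathcal I_\infty$. It exists by (6) below.

We say that $V_t\to V$ *stably* if
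$$\mathbb E[\xi f(V_t)]\to\mathbb E[\xi f(V)]$$
for every bounded continuous $f$ and every bounded $\mathcal I_\infty$-measurable $\xi$ vanishing off $\Omega_\infty$. This is $\mathcal I_\infty$-stable convergence conditional on $\Omega_\infty$.

### 1.2 The theorem

**Theorem.** Let $2/(1+\alpha)<p\le\infty$ and $c=\Gamma(1+\alpha)\beta^{\alpha-1}\lambda_1^{-\alpha}$.

**(a)** For positive integers $j\ne k$,
$$\sigma_{jk}=\frac{\nu\theta c}{\beta jk}\Big((j+k)^{-\alpha}+O\big((j+k)^{-1-\alpha}\big)\Big),\qquad \sigma_{jj}=\nu c\,j^{-1-\alpha}+O(j^{-2-\alpha}).$$

**(b)** As $t\to\infty$, $X_t\to\sqrt Y\,G$ stably in $\ell^p$.

**(c)** As $n\to\infty$, $\overline X_n\to W^{-\alpha/2}\sqrt Y\,G$ stably in $\ell^p$.

**(d)** The range of $p$ is optimal: if $1\le q\le2/(1+\alpha)$, then $G\notin\ell^q$ almost surely.

The limits for the tail counts are given by $G_{\ge j}=G_*-\sum_{k<j}G_k$. By bilinearity,
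$$\mathbb E[G_iG_{\ge j}]=\sum_{k\ge j}\sigma_{ik},\qquad \mathbb E[G_{\ge i}G_{\ge j}]=\sum_{k\ge i,\ l\ge j}\sigma_{kl}.$$

### 1.3 Previous results and what is new

The law of large numbers for this model is due to Ahmed, Foo, Gunnarsson and Leder [2]. The central limit theorems are due to Ahmed, Foo and Leder [1]. Their Theorem 1, both parts, is (a) together with (b) for $p\ge2$. Their Theorem 3 is (c) for $p$ sufficiently large. To my knowledge, [1] contains the only previous proofs.

Iksanov, Kolesko and Meiners [10] proved a general stable central limit theorem for branching processes counted with a random characteristic; see [11] for the irreducible multitype case. This much more general theory offers another route to the finite-dimensional marginals in (b). It does not address $\ell^p$ convergence or the time $\tau_n$. Henry [8] proved related fixed-time results for neutral mutations with subcritical clones.

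The new statements here are (b) for $2/(1+\alpha)<p<2$, the full range in (c), including $\ell^2$, and (d). The main contribution is the proof, which is simpler in two ways.

* **Fixed time.** In [1] the population is cut into subtrees at an early time. The law of the summands then varies with $t$. The proof uses uniform fourth-moment bounds, a characteristic-function expansion and a compactness argument. We cut at time $t-r$ with $r$ fixed, so the ordinary i.i.d. theorem applies. One variance identity gives the covariance and bounds every truncation error.

* **Fixed size.** The proof in [1] uses an auxiliary stopping time, polynomial rates of convergence, martingale decompositions, high moments and a Rosenthal-type maximal inequality. We replace all of these by Lemma 2. The randomness of a single clone spreads $\tau_n$ out so much that estimates at deterministic times suffice.

Cutting at a late time is a classical idea; see Heyde [9], Asmussen and Hering [5], and Ren, Song and Zhang [12]. Lemma 2 counts crossings of a level, in the spirit of Rice's formula. It takes the place of Anscombe's uniform continuity condition [4].

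## 2. Standard facts

**Birth–death processes** [7, Section 3]. Consider a linear birth–death process with birth rate $B$ and death rate $D<B$, started from one individual. Its size multiplied by $e^{-(B-D)t}$ is a martingale with variance $\frac{B+D}{B-D}(1-e^{-(B-D)t})$. This martingale converges almost surely and in $L^2$. The limit is almost surely positive on survival, which has positive probability. In particular, $L_t=e^{-\lambda t}Z_0(t)$ satisfies
$$L_t=\mathbb E[Y\mid\mathcal I_t],\qquad \mathbb EL_t=1,\qquad \mathbb EL_t^2=\mathbb EY^2-\gamma e^{-\lambda t}. \tag{2}$$
The law of a clone is given by
$$P_j(s)=P_1(s)x(s)^{j-1},\qquad P_1(s)=\frac{\lambda_1^2e^{\lambda_1s}}{(\beta e^{\lambda_1s}-d)^2},\qquad x(s)=\frac{\beta(e^{\lambda_1s}-1)}{\beta e^{\lambda_1s}-d}.$$
Since $\beta e^{\lambda_1s}-d\ge\lambda_1e^{\lambda_1s}$ and $0\le x(s)<1$, we have
$$P_j(s)\le e^{-\lambda_1s}\qquad(j\ge1,\ s\ge 0). \tag{3}$$

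**Compensation** [6]. If a point process $N$ has intensity $\Lambda_t$ and $H\ge0$ is predictable, then $\mathbb E\int H_t\,N(dt)=\mathbb E\int H_t\Lambda_t\,dt$.

**Stable convergence** (see [3]). By the portmanteau theorem, it suffices to test with $0\le\xi\le1$ and with 1-Lipschitz functions $f:\ell^p\to[0,1]$. From now on $\xi$ and $f$ are of this kind, and $\xi$ vanishes off $\Omega_\infty$.

We also use Slutsky's lemma: if $V_n\to V$ stably, and real $\mathcal I_\infty$-measurable variables $R_n$ converge to $R$ almost surely on $\Omega_\infty$, then $R_nV_n\to RV$ stably.

The inclusion $\ell^2\subset\ell^p$ is continuous for $2\le p\le\infty$. It therefore suffices to treat $2/(1+\alpha)<p\le2$. Fix such a $p$ and write $\|\cdot\|$ for the $\ell^p$ norm.

## 3. The variance identity

Let $\phi(s,\zeta)$ be a bounded measurable real function of an age and a clone, vanishing for $s<0$. Put $\bar\phi(s)=\mathbb E\phi(s,\zeta)$ and $\rho(s)=\nu e^{\lambda s}$. Define
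$$X_t[\phi]=e^{-\lambda t/2}\Big(\sum_{T_i\le t}\phi(t-T_i,\zeta_i)-Y\int_0^\infty\bar\phi(t-s)\rho(s)\,ds\Big).$$
Then $X_{t,j}=X_t[\phi_j]$, where $\phi_j(s,\zeta)=\mathbf 1\{\zeta(s)=j\}$ and $\phi_*=\sum_{j\ge1}\phi_j$.

**Lemma 1.** For $t\ge0$, the variable $X_t[\phi]$ has mean zero and
$$\mathbb E\big[X_t[\phi]^2\big]=\nu\int_0^te^{-\lambda s}\,\mathbb E[\phi(s,\zeta)^2]\,ds+\nu\theta\int_0^t\!\!\int_0^te^{-\lambda(s\vee u)}\bar\phi(s)\bar\phi(u)\,ds\,du. \tag{4}$$
Consequently, with $K=\nu(1+4\theta/\lambda)$,
$$\sup_t\mathbb E\big[X_t[\phi]^2\big]\le K\int_0^\infty e^{-\lambda s}\,\mathbb E[\phi(s,\zeta)^2]\,ds. \tag{5}$$

*Proof.* Let $N=\sum_i\delta_{T_i}$, a point process with intensity $\nu Z_0(s-)$. The random signed measure
$$\eta(ds)=N(ds)-Y\rho(s)\,ds$$
has mean zero. We compute its second moment measure. All terms are locally integrable, because $Y\in L^2$ and $N([0,t])$ is dominated by a Yule process.

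A mutation either leaves $Z_0$ unchanged, at rate $avZ_0$, or lowers it by one, at rate $\mu Z_0$. Also $\mathbb E[Y\mid\mathcal I_{T_i}]=L_{T_i}$. So compensation and (2) give
$$\begin{aligned}\mathbb E[Y N(ds)]&=e^{-\lambda s}\,\mathbb E\big[avZ_0(s)^2+\mu Z_0(s)(Z_0(s)-1)\big]\,ds\\&=\big(\rho(s)\mathbb EL_s^2-\mu\big)\,ds=\big(\rho(s)\mathbb EY^2-\theta\big)\,ds.\end{aligned}$$
That is, $\mathbb E[Y\eta(ds)]=-\theta\,ds$.

Given $\mathcal I_{T_i}$, both $N(du)$ and $Y\rho(u)\,du$ have conditional mean $L_{T_i}\rho(u)\,du$ on $\{u>T_i\}$. Summing over $i$ gives $\mathbb E[N(ds)\eta(du)]=0$ on $\{s<u\}$. Hence
$$\mathbb E[\eta(ds)\eta(du)]=-\rho(s)\,ds\;\mathbb E[Y\eta(du)]=\theta\rho(s)\,ds\,du\qquad\text{on }\{s<u\}.$$
On the diagonal, $\eta\otimes\eta$ consists of a unit atom for each $T_i$, and these have mean measure $\rho(s)\,ds$. Therefore, for $g(s)=\bar\phi(t-s)$,
$$\mathbb E\Big[\Big(\int g\,d\eta\Big)^2\Big]=\int_0^t g(s)^2\rho(s)\,ds+\theta\int_0^t\!\!\int_0^t g(s)g(u)\rho(s\wedge u)\,ds\,du .$$

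Given $\mathcal B$, the clones are independent. So $e^{\lambda t/2}X_t[\phi]$ has conditional mean $\int g\,d\eta$, and its conditional variance has expectation $\int_0^t\operatorname{Var}\big(\phi(t-s,\zeta)\big)\rho(s)\,ds$. Add this to the last display and replace $(s,u)$ by $(t-s,t-u)$. This gives (4).

For (5), use
$$e^{-\lambda(s\vee u)}|\bar\phi(s)\bar\phi(u)|\le\tfrac12e^{-\lambda|s-u|/2}\big(e^{-\lambda s}\bar\phi(s)^2+e^{-\lambda u}\bar\phi(u)^2\big),$$
together with $\int_{\mathbb R}e^{-\lambda|u|/2}\,du=4/\lambda$ and $\bar\phi^2\le\mathbb E[\phi^2]$. ∎

Polarizing (4) and applying (5), we get
$$\lim_{t\to\infty}\operatorname{Cov}(X_{t,j},X_{t,k})=\sigma_{jk},\qquad \sup_t\mathbb EX_{t,j}^2\le Kw_j. \tag{6}$$
This includes the index $*$, by Tonelli's theorem.

**Proof of (a).** The formulas of Section 2 give $x'=\beta P_1$ and $e^{-\lambda_1s}=(1-x)/(1-\frac d\beta x)$. Substituting $x=x(s)$,
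$$w_j=\frac1\beta\int_0^1x^{j-1}(1-x)^\alpha\big(1-\tfrac d\beta x\big)^{-\alpha}\,dx .$$
The last factor is $(\beta/\lambda_1)^\alpha+O(1-x)$. The beta function satisfies $\mathrm B(j,z)=\Gamma(z)j^{-z}(1+O(1/j))$ for fixed $z>0$. Hence
$$w_j=c\,j^{-1-\alpha}+O(j^{-2-\alpha}). \tag{7}$$
Also $\int_0^sP_k(u)\,du=x(s)^k/(\beta k)$ and $P_jx^k=P_{j+k}$. Splitting the double integral in (1) along $s=u$ gives
$$\sigma_{jk}=\nu w_j\mathbf 1_{j=k}+\frac{\nu\theta}{\beta}\Big(\frac1j+\frac1k\Big)w_{j+k}.$$
Now (a) follows from (7). ∎

**Two consequences in $\ell^p$.** Since $1<p\le2$, Jensen's inequality gives
$$(\mathbb E\|V\|)^p\le\sum_j(\mathbb EV_j^2)^{p/2}$$
for every random sequence $V$. By (7) and the choice of $p$, we have $\sum_jw_j^{p/2}<\infty$. Let $\Pi_J$ be the projection onto the coordinates $*,1,\dots,J$. Then (6) shows that $G\in\ell^p$ almost surely, and that
$$\sup_t\mathbb E\|X_t-\Pi_JX_t\|\to0\qquad(J\to\infty). \tag{8}$$

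Next, for $h>0$,
$$X_{t,j}-X_{t-h,j}=X_t\big[\phi_j-e^{\lambda h/2}\phi_j(\cdot-h,\cdot)\big].$$
For this function the integral in (5) is at most $4w_j$. It tends to $0$ as $h\downarrow0$, because $\zeta$ almost surely does not jump at a given positive time. Dominated convergence over $j$ gives
$$\omega(h):=\sup_t\mathbb E\|X_t-X_{t-h}\|\to0\qquad(h\downarrow0). \tag{9}$$

## 4. Fixed time: proof of (b)

Fix $J$ and $r>0$. For $t>r$ put $s=t-r$. Keep only the first coordinates and the clones younger than $r$:
$$V_t=\Pi_J\big(X_t[\phi_j\mathbf 1_{[0,r)}]\big)_j .$$
Applying (5) to $\phi_j\mathbf 1_{[r,\infty)}$ in each of the $J+1$ coordinates gives
$$\mathbb E\|\Pi_JX_t-V_t\|\le(J+1)\sqrt{K/\lambda}\;e^{-\lambda r/2}. \tag{10}$$

Each clone founded after time $s$ descends from one of the $Z_0(s)$ type-0 cells alive at time $s$. Given $\mathcal I_s$, these cells start independent copies of the whole process, which we mark with a superscript $(k)$. Since $Y=e^{-\lambda s}\sum_kY^{(k)}$, we have the exact identity
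$$V_t=e^{-\lambda s/2}\sum_{k=1}^{Z_0(s)}\Pi_JX_r^{(k)} .$$

The summands are i.i.d., centred and square integrable in $\mathbb R^{J+1}$. Their law does not depend on $t$. Let $G^{J,r}$ be a centred Gaussian vector with the same covariance, independent of $\mathcal I_\infty$. On $\Omega_\infty$ we have $e^{-\lambda s}Z_0(s)\to Y>0$, and off $\Omega_\infty$ the sum is eventually empty and $Y=0$. So the classical central limit theorem gives
$$\mathbb E[f(V_t)\mid\mathcal I_s]\to\mathbb E\big[f(\sqrt Y\,G^{J,r})\mid Y\big]\qquad\text{almost surely as }t\to\infty.$$
Since $\mathbb E[\xi\mid\mathcal I_s]\to\xi$ in $L^1$, it follows that $\mathbb E[\xi f(V_t)]\to\mathbb E[\xi f(\sqrt Y\,G^{J,r})]$. With (10), this yields
$$\limsup_{t\to\infty}\big|\mathbb E[\xi f(X_t)]-\mathbb E[\xi f(\sqrt Y\,G^{J,r})]\big|\le\sup_t\mathbb E\|X_t-\Pi_JX_t\|+(J+1)\sqrt{K/\lambda}\;e^{-\lambda r/2}.$$

Let $r\to\infty$. By (6), $G^{J,r}$ converges in law to $\Pi_JG$. Then let $J\to\infty$, using (8) and the almost sure convergence $\Pi_JG\to G$ in $\ell^p$. This proves (b). ∎

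Theorem 1 of [1] is now proved in full.

## 5. Fixed size: proof of (c)

We first locate $\tau_n$. The process $e^{-\lambda_1t}\big(Z_1(t)+\frac{\nu}{\lambda_1-\lambda}Z_0(t)\big)$ is a nonnegative martingale, and $e^{-\lambda_1t}Z_0(t)\to0$. So $W$ exists and is finite. On $\Omega_\infty$ there are almost surely infinitely many mutations. Hence some clone survives, and $W>0$.

Put $t_n=\lambda_1^{-1}\log n$. Since $Z(\tau_n)=n$ and $\tau_n\to\infty$,
$$U_n:=\tau_n-t_n\longrightarrow U:=-\lambda_1^{-1}\log W\qquad\text{almost surely on }\Omega_\infty. \tag{11}$$

The next lemma transfers (9) to the time $\tau_n$. The population passes from size $n-1$ to size $n$ at rate $O(n)$. Because of one early surviving clone, it has size exactly $n-1$ at a given time with probability $O(1/n)$, even when everything else is known. These two factors cancel, and the one clone has a negligible effect on $X_t$.

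**Lemma 2.** Let $\Delta_h(t)=1\wedge\|X_t-X_{t-h}\|$. Then
$$\lim_{h\downarrow0}\ \limsup_{n\to\infty}\ \mathbb E[\Delta_h(\tau_n);\Omega_\infty]=0 .$$

*Proof.* Fix $h>0$ and integers $1\le i\le m$. Take $n$ so large that $t_n>2m$. Put $I_n=[t_n-m,\,t_n+m]$ and
$$A_{n,i}=\{T_i\le m,\ \text{clone } i\text{ survives forever},\ \tau_n\in I_n\}.$$

*Step 1: remove clone $i$.* Compute $\Delta_h$ with clone $i$ omitted from the counts $S_j$, keeping the same centring. Let $F(t)$ be the left limit of this function at $t$. Then $0\le F\le1$, and $F$ does not depend on $\zeta_i$. One clone, or one jump, changes the vector $(S_j)_j$ by at most $2$ in norm. Therefore
$$|F(t)-\Delta_h(t)|\le8e^{-\lambda(t-h)/2}. \tag{12}$$

*Step 2: integrate over clone $i$.* For $t\in I_n$ let
$$C_t=\{T_i\le m,\ \text{clone } i\text{ is alive at time }t-,\ Z(t-)=n-1\}.$$
Freeze $\mathcal B$ and all clones other than clone $i$. Then $C_t$ requires clone $i$ to have one prescribed positive size at an age of at least $t-m$. By (3), for every $t\in I_n$, the probability of this over $\zeta_i$ is at most
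$$e^{-\lambda_1(t-m)}\le e^{2\lambda_1m}/n. \tag{13}$$

*Step 3: count crossings.* Let $D_0$ and $D_1$ be the point processes of divisions of type-0 and type-1 cells. The process $D_0$ includes divisions with mutation, and it is $\mathcal B$-measurable.

Work in the filtration $\mathcal B\vee\mathcal I_t$. Since $Y$ is $\mathcal B$-measurable, $F(t)\mathbf 1_{C_t}$ is adapted. It is left-continuous, hence predictable. Since the clones are independent of $\mathcal B$, the process $D_1$ has intensity $\beta Z_1(t-)$, which is at most $\beta n$ on $C_t$.

On $A_{n,i}$, the time $\tau_n$ is a division time $t\in I_n$ at which $C_t$ occurs. Hence
$$\begin{aligned}
\mathbb E[F(\tau_n);A_{n,i}]
&\le\mathbb E\int_{I_n}F(t)\mathbf 1_{C_t}\,\big(D_0(dt)+D_1(dt)\big)\\
&\le\mathbb E\int_{I_n}F(t)\mathbf 1_{C_t}\,\big(D_0(dt)+\beta n\,dt\big)\\
&\le\frac{e^{2\lambda_1m}}{n}\;\mathbb E\int_{I_n}F(t)\,\big(D_0(dt)+\beta n\,dt\big).
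\end{aligned}$$
The second line is compensation. The third follows from Fubini's theorem and (13), because neither $F$ nor $D_0$ depends on $\zeta_i$.

Now $\mathbb ED_0(I_n)=a\int_{I_n}e^{\lambda t}\,dt=O(n^\alpha)=o(n)$. By (9) and (12), $\mathbb EF(t)\le\omega(h)+o(1)$ uniformly on $I_n$. Using (12) once more at $\tau_n$, we obtain
$$\limsup_{n\to\infty}\mathbb E[\Delta_h(\tau_n);A_{n,i}]\le2m\beta e^{2\lambda_1m}\,\omega(h).$$

*Step 4: sum over $i$.* Let $\Omega_m\subset\Omega_\infty$ be the event that $|U|<m$ and that some clone $i\le m$ with $T_i\le m$ survives forever. These events increase to $\Omega_\infty$ up to a null set. On $\Omega_m$, (11) gives $\tau_n\in I_n$ for all large $n$. Therefore
$$\limsup_{n\to\infty}\mathbb E[\Delta_h(\tau_n);\Omega_\infty]\le\mathbb P(\Omega_\infty\setminus\Omega_m)+2m^2\beta e^{2\lambda_1m}\,\omega(h).$$
Let $h\downarrow0$, using (9), and then let $m\to\infty$. ∎

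**Proof of (c).** For $\delta>0$, average over a short interval before $\tau_n$:
$$Q_n(\delta)=\frac1\delta\int_0^\delta\mathbb E[\xi f(X_{\tau_n-h})]\,dh=\frac1\delta\,\mathbb E\Big[\xi\int_{U_n-\delta}^{U_n}f(X_{t_n+u})\,du\Big].$$
Replacing $U_n$ by $U$ changes this by at most $\mathbb E[1\wedge(|U_n-U|/\delta);\Omega_\infty]$, which tends to $0$ by (11). So, with $\xi_u=\xi\,\mathbf 1\{U-\delta<u<U\}$,
$$Q_n(\delta)=\frac1\delta\int_{\mathbb R}\mathbb E[\xi_uf(X_{t_n+u})]\,du+o(1).$$
The time $t_n+u$ is deterministic, so (b) applies for each $u$. The integrand is bounded by $\mathbb E\xi_u$, and $\int\xi_u\,du=\delta\xi$. Dominated convergence gives
$$Q_n(\delta)\to\mathbb E[\xi f(\sqrt Y\,G)]\qquad(n\to\infty).$$

On the other hand, by the reverse Fatou lemma,
$$\limsup_{n\to\infty}\big|\mathbb E[\xi f(X_{\tau_n})]-Q_n(\delta)\big|\le\frac1\delta\int_0^\delta\limsup_{n\to\infty}\mathbb E[\Delta_h(\tau_n);\Omega_\infty]\,dh .$$
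The right side tends to $0$ as $\delta\downarrow0$, by Lemma 2. Hence $X_{\tau_n}\to\sqrt Y\,G$ stably.

Finally, $\overline X_n=e^{\lambda U_n/2}X_{\tau_n}$, and $e^{\lambda U_n/2}\to W^{-\alpha/2}$ by (11). Slutsky's lemma gives (c). ∎

## 6. Optimality: proof of (d)

Let $1\le q\le2/(1+\alpha)$, and suppose that $G\in\ell^q$ with positive probability. Then for some $M<\infty$ the event $A=\{\sum_j|G_j|^q\le M\}$ has positive probability. Choose $\varepsilon>0$ so that a standard normal variable lies in $[-\varepsilon,\varepsilon]$ with probability at most $\mathbb P(A)/2$. Then
$$M\ge\sum_{j\ge1}\mathbb E[|G_j|^q;A]\ge\tfrac12\,\mathbb P(A)\,\varepsilon^q\sum_{j\ge1}\sigma_{jj}^{q/2}.$$
The last series diverges by (a), since $q(1+\alpha)/2\le1$. This is a contradiction. ∎
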